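\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Out}{\mathrm{OutAut}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{On the Picard group of the dual of a solvable Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bursztyn and Fernandes conjectured that every self Morita equivalence of the dual of a Lie algebra is induced by a Poisson diffeomorphism. We prove this for splittable solvable Lie algebras, for solvable Lie algebras of type R, and for completely solvable Lie algebras whose Cartan subalgebras are at most 2-step nilpotent. For every solvable Lie algebra we prove it after taking the product with a symplectic plane. The Lie algebras need not be algebraic, and their coadjoint orbits need not be locally closed. The main tool is a criterion which allows one to make a Poisson vector field complete one orbit closure at a time.
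\end{abstract}

\tableofcontents

\section{Introduction}

Morita equivalence of Poisson manifolds goes back to Xu \cite{Xu}. The self Morita equivalences of an integrable Poisson manifold $M$ form its Picard group $\Pic(M)$, which was introduced by Bursztyn and Weinstein \cite{BW}. This group contains the group $\Out(M)$ of Poisson diffeomorphisms modulo inner ones, and in general it is larger. It has been computed for symplectic and zero Poisson structures \cite{BW} and for certain log symplectic structures \cite{RS,Vi}.

For the dual of a finite dimensional real Lie algebra $\g$, Bursztyn and Fernandes \cite[Section 1]{BF} conjectured that
\begin{equation}\label{eq:conj}
\Pic(\g^*)=\Out(\g^*).
\end{equation}
They proved \eqref{eq:conj} for compact semisimple $\g$, and the abelian case follows from \cite{BW}. In both cases the symplectic leaves are compact. The difficulty in general is that Moser's method \cite{Moser} produces a vector field whose flow may escape to infinity along the leaves. In this paper we deal with this difficulty for solvable Lie algebras. Here a leaf may accumulate on smaller leaves, and if $\g$ is not algebraic it may also accumulate on itself.

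Our main result is Theorem \ref{thm:main}. It establishes \eqref{eq:conj} for solvable Lie algebras which are splittable, or of type R, or completely solvable with Cartan subalgebras of nilpotency class at most two. Theorem \ref{thm:stable} applies to all solvable Lie algebras, and says that any self Morita equivalence of $\g^*$ is induced by a Poisson diffeomorphism of $\g^*\times\R^2$, where $\R^2$ is the symplectic plane. We do not settle the conjecture in full. For the remaining solvable Lie algebras we cannot remove the plane, and for non-solvable ones we only obtain the reduction in Theorem \ref{thm:closures}.

The proof has three steps. Rescaling deforms a Morita bimodule to a linear one. The deformation is generated by a projectable vector field, and hence by a time dependent Poisson vector field on $\g^*$, which we have to make complete by adding a Hamiltonian vector field. We first show, for any Lie algebra, that this can be done separately on each orbit closure. The orbit closure moves with time, possibly through several algebraic strata of $\g^*$. The second step shows that the compact directions of its open part vary smoothly nevertheless, and reduces that part to a family of symplectic vector spaces. The third step adds the boundary. There we push a compact set away from the boundary and across a level set of a conserved linear function.

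Section 2 recalls Picard groups and quasi-orbits. Section 3 contains the completeness criteria, and Section 4 applies them to Morita bimodules. Sections 5 and 6 treat quasi-orbits and their closures. The main theorems are proved in Section 7. A lemma on homogeneous symplectic manifolds is proved in the Appendix.

\section{Preliminaries}

We write $X_h=\{h,\cdot\}$, and $\varphi_h$ for the time one flow of $X_h$. A function on a locally closed subset of a manifold is called smooth if it is locally the restriction of a smooth function. Throughout, $G$ is the simply connected Lie group of $\g$. An element $x\in\g$ is regarded as a linear function on $\g^*$, so the linear vector fields $X_x$ generate the coadjoint action.

\subsection{Picard groups}

We follow \cite[Sections 2 and 3]{BF}. A \textbf{self Morita bimodule} of $M$ is a symplectic manifold $(S,\omega)$ with a complete Poisson map $p:S\to M$ and a complete anti-Poisson map $q:S\to M$. Both are required to be surjective submersions with 1-connected fibres, and the fibres of $p$ and $q$ must be symplectic orthogonals of each other. A \textbf{Lagrangian bisection} is a Lagrangian submanifold which both $p$ and $q$ map diffeomorphically onto $M$. The class of $S$ lies in $\Out(M)$ if and only if $S$ has a Lagrangian bisection.

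If $M=\g^*$, then $p$ and $q$ generate commuting actions of $G$ on $S$. Each action is principal, and its quotient map is the other one of $p,q$.

\subsection{Quasi-orbits}\label{sec:quasi}

Let $\mathbf G$ be the Zariski closure of $\mathrm{Ad}^*(G)$ in $GL(\g^*\otimes\C)$, and let $\bar G$ be the identity component of $\mathbf G(\R)$. By a theorem of Chevalley, the Lie algebras of $\bar G$ and $\mathrm{Ad}^*(G)$ have the same derived algebra \cite[\S 7]{Borel}. Hence $D:=[\bar G,\bar G]$ equals $\mathrm{Ad}^*[G,G]$.

\begin{lemma}\label{lem:strata}
There are $\bar G$-invariant algebraic sets $\g^*=Y_0\supset\dots\supset Y_n=\emptyset$ and smooth maps $f_j:Y_j\setminus Y_{j+1}\to\R^{m_j}$ whose level sets are finite unions of $\bar G$-orbits, each closed in $Y_j\setminus Y_{j+1}$. If $\g$ is solvable, we can arrange that $Y_{j+1}$ is the zero set in $Y_j$ of a polynomial $\Delta_j\geq0$ satisfying
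\[
X_x(\Delta_j)=\lambda_j(x)\Delta_j\quad\text{on }Y_j
\]
for some $\lambda_j\in\g^*$ vanishing on $[\g,\g]$.
\end{lemma}

\begin{proof}
By Rosenlicht's theorem \cite{Ro}, the complex Zariski closure of $Y_j$ has a dense invariant open subset, defined over $\R$, with a geometric quotient by $\mathbf G$. Shrink it so that the quotient is affine. Let $f_j$ be the quotient map and $Y_{j+1}$ the set of real points of the complement. The real points of a $\mathbf G$-orbit form finitely many $\bar G$-orbits, each of them open and closed.

If $\g$ is solvable, Lie's theorem gives a non-zero $\mathbf G$-eigenvector $u$ in the complexified ideal of $Y_{j+1}$ in $\R[Y_j]$. Put $\Delta_j=|u|^2$ and enlarge $Y_{j+1}$ to its zero set. The chain is strictly decreasing, so it terminates.
\end{proof}

A \textbf{quasi-orbit} is a maximal set of points of $\g^*$ whose $G$-orbits have the same closure. The following description is standard, compare \cite{Pu}. Let $\Omega=\bar G\mu\subset Y_j\setminus Y_{j+1}$, and let $G_1$ be the closure of $\mathrm{Ad}^*(G)\bar G_\mu$ in $\bar G$. It contains $D$, so it is normal. The fibres $Q$ of the submersion
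\begin{equation}\label{eq:quasi}
\Omega\longrightarrow \bar G/G_1
\end{equation}
are the closures in $\Omega$ of the $G$-orbits. The boundary $\partial Q=\overline Q\setminus Q$ lies in $Y_{j+1}$. So these fibres are exactly the quasi-orbits.

\subsection{The solvable case}\label{sec:solv}

Let $\g$ be solvable. By the structure theory of solvable algebraic groups \cite[\S\S 10, 15]{Borel}, $\bar G=T\ltimes B$, where $T$ is a compact torus and $B$ is connected and triangularizable over $\R$. Each stabilizer $\bar G_\mu$ is the semidirect product of a conjugate of a closed subgroup of $T$ with the connected group $B_\mu$. The group $D$ is unipotent, so its orbits are contractible. Let $\tau:\g\to\ft$ send $x$ to the image of $X_x$ under the derivative of $\bar G\to T$. It depends only on the semisimple part of $X_x$.

Let $\mu\in Q\subset\Omega$ be as above, and let $T_Q$ be the image of $\bar G_\mu$ in $T$. This is the stabilizer in $T$ of some point of $\Omega$. Hence only finitely many Lie algebras $\ft_Q$ occur. We have a fibre bundle
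\begin{equation}\label{eq:abelian}
\Omega\longrightarrow \bar G/D\bar G_\mu\cong T/T_Q\times\R^d
\end{equation}
whose fibres are the $D$-orbits. If $E$ denotes the image of $G$ in the abelian group on the right, then $Q$ is the preimage of $\overline E$.

For $Q\subset Y_j\setminus Y_{j+1}$ put $y_Q=\log\Delta_j|_Q$ and $\lambda_Q=\lambda_j$. Only finitely many $\lambda_Q$ occur, and
\begin{equation}\label{eq:wall}
X_{y_Q}=-\lambda_Q,\qquad y_Q(\nu)\to-\infty\ \text{ as $\nu$ tends to a point of }\partial Q .
\end{equation}
Here $\lambda_Q$ is viewed as a constant vector field.

\begin{lemma}\label{lem:line}
Let $\mu\in Q$ and $x\in\g$, and suppose that $\lambda=X_x(\mu)$ vanishes on $[\g,\g]$. Then the integral curve of $X_x$ through $\mu$ is $s\mapsto\mu+s\lambda$, the function $y_Q$ is constant on it, and $\tau(x)\in\ft_Q$.
\end{lemma}

\begin{proof}
We have $X_x(\lambda)=0$, which gives the integral curve. Along it $\Delta_j$ is both a polynomial and an exponential function of $s$, so it is constant. Finally $\mu$ lies in the generalized kernel of $X_x$, so the semisimple part of $X_x$ vanishes at $\mu$.
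\end{proof}

In particular $X_{y_Q}$ is complete on $Q$.

\section{Poisson families}

In this section we study when a Poisson vector field can be made complete by adding a Hamiltonian one. No Lie algebra is involved.

\subsection{Completeness}

\begin{definition}
A \textbf{Poisson family} over a compact interval $J$ is a Poisson manifold $N$ with a Casimir function $t:N\to J$ such that $\partial N=t^{-1}(\partial J)$, and a Poisson vector field $\xi$ such that $\xi(t)=1$. A \textbf{representative} is a vector field $\xi+X_h$ with $h\in C^\infty(N)$.
\end{definition}

A subset $Y\subset N$ is \textbf{invariant} if it is a union of symplectic leaves and is preserved by the local flow of every representative. Its slices are denoted by $Y_t$. A representative \textbf{carries} a set $K$ if its integral curves through $K$ are defined on all of $J$. The union of these curves is the \textbf{track} of $K$, which is compact if $K$ is. Carrying forward and carrying backward are defined in the same way. Being carried is an open condition on the point, and on any finite number of parameters on which $h$ depends smoothly. A closed invariant set is \textbf{complete} if some representative carries it.

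\begin{example}
The family $\{(z,t)\in\R^2\times[0,1]:t|z|^2<1\}$ with $\xi=\partial_t$ is not complete, since only one slice has infinite area. All its slices are Morita equivalent.
\end{example}

We will use three elementary facts.
\begin{enumerate}
\item[(F1)] Suppose that $\eta$ carries (or carries forward) a compact subset $K$ of a closed invariant set $Y$, and that $\eta'=\eta$ on $Y\setminus K$. Then $\eta'$ does so too, because its integral curves starting in $K$ cannot leave the $\eta$-track of $K$. In particular, a representative which carries $Y$ still does so after a compactly supported change of $h$.
\item[(F2)] Suppose that $J$ is cut into finitely many intervals with a representative over each, and that the resulting broken curves carry a compact set $K$ forward. Then so does a single representative. To see this, interpolate between consecutive Hamiltonians during very short times and use continuous dependence of solutions.
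\item[(F3)] If $g$ has compact support, then $\varphi_g$ pulls representatives back to representatives, since $[\eta,X_g]=X_{\eta(g)}$.
\end{enumerate}

The next proof is an exhaustion argument of the kind used for convex symplectic manifolds in \cite{EG}.

\begin{proposition}\label{prop:criterion}
For a closed invariant set $Y$ the following are equivalent.
\begin{enumerate}
\item $Y$ is complete.
\item Each compact subset of $Y$ is carried by some representative.
\item Each compact subset of $Y$ is carried forward by some representative and backward by some representative.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly 1 implies 3. Assume 3, and let $\xi+X_{h_-}$ carry $K$ backward, with backward track $K_-$. Let $\xi+X_{h_+}$ carry forward a compact neighbourhood $K'$ of $K_-$ in $Y$. Choose $\chi$ equal to $1$ near $K_-$ with $Y\cap\operatorname{supp}\chi\subset K'$. The Hamiltonian $h_++\chi(h_--h_+)$ carries $K$ backward, and by (F1) also forward. This proves 2.

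Assume 2. The same cut-off gives, inductively, compact sets $K_n$ exhausting $Y$ and functions $h_n$ with the following properties: $\xi+X_{h_n}$ carries $K_n$, its track lies in the interior of $K_{n+1}$ in $Y$, and $h_{n+1}=h_n$ near this track. The $h_n$ stabilize to a smooth function on $Y$, which extends to $h\in C^\infty(N)$. As $Y$ is a union of leaves, $X_h|_Y$ depends only on $h|_Y$. So $\xi+X_h$ carries $Y$.
\end{proof}

By (F2) it follows that completeness is local in $t$.

\begin{lemma}\label{lem:union}
The union of two complete sets $Y_1,Y_2$ is complete.
\end{lemma}

\begin{proof}
Let $K\subset Y_1\cup Y_2$ be compact and let $\eta_i$ carry $Y_i$. Change $\eta_2$ by a compactly supported Hamiltonian so that it equals $\eta_1$ near the $\eta_1$-track of $K\cap Y_1$. By (F1) the result carries $K$.
\end{proof}

\subsection{Level sets}

The following proposition uses the one dimensional case of Gromov's patching argument for microfibrations \cite{Gr}.

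\begin{proposition}\label{prop:levels}
Let $Y'\subset Y$ be closed invariant sets with $Y'$ complete, and let $f:Y\setminus Y'\to\R^m$ be a smooth map with invariant level sets. If the closure of every level set is complete, then $Y$ is complete.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:union} the closed sets $Y^b=Y'\cup f^{-1}(b)$ are complete. By induction on $m$ we may assume $m=1$. Let $K\subset Y$ be compact. Choose $\xi+X_{h_0}$ carrying $Y'$. It also carries a compact neighbourhood $C$ of $K\cap Y'$ in $Y$. Call $h$ admissible if $h=h_0$ near the track of $C$. The set $K'=K\setminus\operatorname{int}_YC$ is compact and disjoint from $Y'$. Let $\mathcal H_b$ be the set of admissible $h$ for which $\xi+X_h$ carries $K'\cap f^{-1}(b)$.

By (F1) there is an admissible $h_b$ which carries $Y^b$. Every $h\in\mathcal H_b$ is joined to $h_b$ by two segments in $\mathcal H_b$. Indeed, put $h'=h_b+\chi(h-h_b)$, where $\chi$ has compact support and equals $1$ near the $h$-track of $K'\cap f^{-1}(b)$. Along $[h,h']$ this track does not change, and all points of $[h',h_b]$ carry $Y^b$.

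Any polygonal path in $\mathcal H_b$ lies in $\mathcal H_{b'}$ for all $b'$ near $b$. So we can cut an interval containing $f(K')$ into finitely many closed intervals, on each of which the sets $\mathcal H_b$ have a common element. Near each cutting point we pass from one such element to the next along a polygonal path. This gives a smooth curve $b\mapsto h^b\in\mathcal H_b$ in a finite dimensional affine space of admissible functions.

Extend the smooth function $z\mapsto h^{f(z)}(z)$ on $Y\setminus Y'$ to $g\in C^\infty(N\setminus Y')$. On $f^{-1}(b)$ we have $X_g=X_{h^b}$. Hence $\xi+X_g$ carries $K'$, with a compact track disjoint from $Y'$. Choose $\chi\in C_c^\infty(N\setminus Y')$ equal to $1$ near this track. Then $h_0+\chi(g-h_0)$ carries both $K'$ and $C$, and Proposition \ref{prop:criterion} applies.
\end{proof}

\subsection{Reduction}

\begin{lemma}\label{lem:reduction}
Let $\alpha_1,\dots,\alpha_k$ be closed 1-forms on a Poisson family $N$, with locally Hamiltonian vector fields $V_i$. Suppose that $\alpha_i(V_j)=0$ and that the $V_i$ generate a free and proper action of $\R^k$. Then there is a representative $\eta$ with $\alpha_i(\eta)=0$ for all $i$, and it makes $N/\R^k$ a Poisson family. If $N/\R^k$ is complete, then such an $\eta$ can be chosen to carry $N$.
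\end{lemma}

\begin{proof}
Locally $\alpha_i=da_i$. Applying $\xi$ to $\{a_i,a_j\}=0$ shows that the functions $c_i=\alpha_i(\xi)$ satisfy $V_ic_j=V_jc_i$. The bundle $N\to N/\R^k$ is trivial, so there is $h$ with $V_ih=c_i$. Then $\eta=\xi+X_h$ is annihilated by the $\alpha_i$, and therefore commutes with the $V_i$. These properties survive adding the Hamiltonian vector field of an invariant function. An invariant lift of a complete vector field to a principal bundle is complete.
\end{proof}

\subsection{Families of symplectic vector spaces}

We use the extension after restriction principle \cite{EH}: a symplectic embedding into $\R^{2m}$ of a neighbourhood of a closed ball in $\R^{2m}$ agrees near the ball with a symplectomorphism of $\R^{2m}$.

\begin{proposition}\label{prop:vector}
A Poisson family all of whose slices are symplectomorphic to the standard $\R^{2m}$ is complete.
\end{proposition}

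\begin{proof}
By symmetry it suffices to carry a compact set $K$ forward. Each $K_t$ lies in the interior of an embedded ball. So we can cut $J$ into intervals, over each of which the flow of $\xi$ gives symplectic embeddings $e_t:\mathbb B\to N_t$ of a closed ball centred at $0$, with $K_t\subset e_t(\mathbb B)$. By (F2) it is enough to carry, across one such interval, these balls together with an arbitrary compact subset $K'$ of the initial slice.

Extend the initial embedding to a larger concentric ball $\mathbb B'$ whose image contains $K'$. For every $t$ the set of extensions of $e_t$ to $\mathbb B'$ is non-empty. It is also path connected. Indeed, two extensions are restrictions of symplectomorphisms $\Phi$ and $\Phi\circ\Psi$ from $\R^{2m}$ to $N_t$, with $\Psi=\mathrm{id}$ on $\mathbb B$. For $0<s\leq1$ the map $z\mapsto\Psi(sz)/s$ is the identity on $\mathbb B$, and for small $s$ it is the identity on $\mathbb B'$.

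The flow of $\xi$ takes a compact path of extensions at one time to paths of extensions at all nearby times. Patching as in Proposition \ref{prop:levels}, we get a smooth family of extensions $e'_t:\mathbb B'\to N_t$ with the prescribed initial value. Its velocity differs from $\xi$ by a symplectic vector field on a ball, which is Hamiltonian. Hence the curves $t\mapsto e'_t(z)$ are integral curves of a representative.
\end{proof}

\section{The Poisson family of a bimodule}

In this section $\g$ is any Lie algebra, $(S,\omega,p,q)$ is a self Morita bimodule of $\g^*$, and $I=[0,1]$.

\subsection{Deformation to a linear bimodule}

The fibre $Z=q^{-1}(0)$ is connected, has the dimension of $G$, and is preserved by the free action generated by $q$. So $Z$ is also a fibre $p^{-1}(\mu)$. It is preserved by the action generated by $p$, so $\mu$ is a fixed point. Translation by $\mu$ is a Poisson diffeomorphism, and replacing $p$ by $p-\mu$ does not change the Lagrangian bisections. We may therefore assume that $\mu=0$. Note that $Z$ is Lagrangian.

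Trivialize the principal bundle $p$, so that $S=G\times\g^*$ and $Z=G\times\{0\}$. Put $m_t(g,\mu)=(g,t\mu)$ and
\[
\omega_t=t^{-1}m_t^*\omega,\qquad q_t=t^{-1}\,q\circ m_t .
\]
For $t>0$, $(S,\omega_t,p,q_t)$ is a bimodule. Both $\omega_t$ and $q_t$ extend smoothly to $t=0$. The form $\omega_0$ is the canonical one, under the identification of the normal bundle of $Z$ with $T^*Z$, and $q_0$ is a linear isomorphism on each $\{g\}\times\g^*$. Thus $\{e\}\times\g^*$ is a Lagrangian bisection at $t=0$.

Let $\hat S=S\times I$ be the Poisson manifold with leaves $(S,\omega_t)$, and let $N=\g^*\times I$. Write $\hat p=(p,t):\hat S\to N$ and $\hat q(\cdot,t)=q_t$. The action generated by $\hat q$ is the principal action of the bundle $\hat p$. At $t=0$ the action generated by $p$ is the linearization along $Z$ of the original one, and so it is free and transitive on the fibres of $q_0$. Hence $(\hat q,t)$ is a principal bundle for the action generated by $p$.

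\subsection{Projectable vector fields}

We now move $\partial_t$ across the bimodule, correcting a lift by an inner vector field until it becomes projectable. The same method is used in \cite[Sections 6 and 7]{OW} to compare multiplicative vector fields on Morita equivalent Lie groupoids.

\begin{proposition}\label{prop:family}
There is a Poisson vector field $\Xi$ on $\hat S$ with $\Xi(t)=1$ and $\Xi(\hat q)=0$. It projects under $\hat p$ to a vector field $\xi$ which makes $N$ a Poisson family. If $N$ is complete, then $S$ has a Lagrangian bisection.
\end{proposition}

\begin{proof}
The forms $\omega_t$ pull back to zero on $Z$, so they have primitives depending smoothly on $t$. Moser's equation then gives a Poisson vector field $\Xi_0$ with $\Xi_0(t)=1$. Applying $\Xi_0$ to $\{\hat q_x,\hat q_{x'}\}=-\hat q_{[x,x']}$ shows that $X_{\hat q_x}\mapsto\Xi_0(\hat q_x)$ is a closed 1-form along the fibres of $\hat p$. These fibres are 1-connected, so the form has a smooth primitive $h_0$. Put $\Xi=\Xi_0+X_{h_0}$. Then $\Xi(\hat q)=0$, so $\Xi$ commutes with the action generated by $\hat q$ and is projectable.

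A representative $\xi+X_h$ has the invariant lift $\Xi+X_{\hat p^*h}$, which still annihilates $\hat q$. If the representative carries $N$, the lift has a time one flow $(S,\omega_0)\to(S,\omega)$. This symplectomorphism takes $q_0$ to $q$ and covers a diffeomorphism of $\g^*$ under $p$. It therefore takes $\{e\}\times\g^*$ to a Lagrangian bisection.
\end{proof}

\subsection{Reduction to orbit closures}

For a $G$-invariant set $A\subset\g^*$ put $\hat A=\hat p(\hat q^{-1}A)$, with slices $A_t\subset\g^*$. The lifts used above show that $\hat A$ is invariant. Since $\hat p$ and $(\hat q,t)$ are principal bundles for commuting actions, $A\mapsto\hat A$ respects closures, complements and embedded submanifolds, and smooth invariant functions on $A$ induce smooth functions on $\hat A$. For fixed $t$, the map $A\mapsto A_t$ is a bijection on invariant sets which respects inclusions and closures. So the slices $Q_t$ of a quasi-orbit $Q$ are quasi-orbits, and $(\partial Q)_t=\partial(Q_t)$.

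\begin{theorem}\label{thm:closures}
Suppose that, for every quasi-orbit $Q$ such that $\widehat{\partial Q}$ is complete, the closure of $\hat Q$ is complete. Then $S$ has a Lagrangian bisection.
\end{theorem}

\begin{proof}
We show by descending induction that the sets $\hat Y_j$ from Lemma \ref{lem:strata} are complete. Suppose that $\hat Y_{j+1}$ is. By hypothesis, the closure of $\hat Q$ is complete for every quasi-orbit $Q\subset Y_j\setminus Y_{j+1}$. Proposition \ref{prop:levels}, applied to \eqref{eq:quasi} followed by an embedding in a Euclidean space, gives the same for every $\bar G$-orbit in $Y_j\setminus Y_{j+1}$. Lemma \ref{lem:union} gives it for the level sets of $f_j$. By Proposition \ref{prop:levels} again, $\hat Y_j$ is complete. Now apply Proposition \ref{prop:family} to $N=\hat Y_0$.
\end{proof}

\begin{remark}\label{rem:stable}
Consider the bimodule $S\times\R^2\times\overline{\R^2}$ of $\g^*\times\R^2$, where the bar reverses the symplectic form. Proposition \ref{prop:family} and Theorem \ref{thm:closures} hold for it with the same proofs. One multiplies $N$ and all its invariant subsets by $\R^2$, and the initial bisection by the diagonal.
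\end{remark}

\section{Completeness along a quasi-orbit}

From now on $\g$ is solvable. We fix a quasi-orbit $Q$ and $t_0\in I$, and regard the manifold $\hat Q$ as a Poisson family in its own right. Its Poisson structure has constant rank. As $G$ is contractible, the two principal bundles show that
\begin{equation}\label{eq:homotopy}
Q_t\hookrightarrow\hat Q\ \text{ is a homotopy equivalence for every }t.
\end{equation}
We restrict $\hat Q$ to a compact interval $J$ which is a neighbourhood of $t_0$ in $I$, and we shrink $J$ when necessary. Property \eqref{eq:homotopy} is not affected.

\subsection{The compact directions}

Write $\ft_0=\ft_{Q_{t_0}}$.

\begin{lemma}\label{lem:semicont}
For $t$ near $t_0$ we have $\ft_{Q_t}\subset\ft_0$.
\end{lemma}

\begin{proof}
Only finitely many subalgebras occur, so it suffices to treat a sequence $t_n\to t_0$ along which $\ft_{Q_{t_n}}$ is constant. Let $C\subset T$ be a circle tangent to this subalgebra, and choose $\mu_n\in Q_{t_n}$ converging to $\mu\in Q_{t_0}$. By \eqref{eq:abelian} the loop $C\mu_n$ lies in a $D$-orbit, so it is contractible in $Q_{t_n}$. The limit loop $C\mu$ lies in $\overline{Q_{t_0}}\cap\bar G\mu=Q_{t_0}$. It is contractible in the manifold $\hat Q$, and by \eqref{eq:homotopy} in $Q_{t_0}$. So the homomorphism $C\to T/T_{Q_{t_0}}$ is null-homotopic, hence trivial.
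\end{proof}

Apply \eqref{eq:abelian} to $Q_{t_0}$, and let $\mathfrak e\subset\ft/\ft_0\oplus\R^d$ be the Lie algebra of $E$. Choose a subspace of $(\ft/\ft_0)^*$ which restricts isomorphically onto the dual of $\mathfrak e\cap(\ft/\ft_0)$. Let $\Lambda\subset\g^*$ be its pullback by $\tau$, and let $k=\dim\Lambda$. The annihilator $\fl$ of $\Lambda$ is an ideal containing the nilradical. Let $L\subset G$ be the corresponding connected subgroup. By Lemma \ref{lem:semicont}, $\fl$ contains the isotropy algebra of every point of $\hat Q$. So all $L$-orbits in $\hat Q$ have the same dimension.

The image $E'$ of $L$ in $E$ projects isomorphically onto the image of $E$ in $\R^d$. Hence $\Theta=\overline E/E'$ is a compact torus, and the $L$-orbits in $Q_{t_0}$ are the fibres of a bundle $Q_{t_0}\to\Theta$ with contractible fibres. Choose a section of this bundle, and move it by the flow of $\xi$ to obtain tori $\Theta_t\subset Q_t$. Write $\hat\Theta\cong\Theta\times J$ for their union. For $J$ small, each $\Theta_t$ is transverse to the $L$-orbits in $Q_t$ and has complementary dimension.

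\begin{lemma}\label{lem:transversal}
For $t\in J$, every $L$-orbit in $Q_t$ is contractible and meets $\Theta_t$ exactly once.
\end{lemma}

\begin{proof}
By \eqref{eq:abelian}, $Q_t/D$ is a connected abelian Lie group $W/\Gamma$, where $W$ is a vector space and $\Gamma=\pi_1(Q_t)$. The $L$-orbits are the preimages of the cosets of a subspace $W'\subset W$. By \eqref{eq:homotopy}, $\pi_1(\Theta_t)\to\Gamma$ is an isomorphism. Transversality gives a $\Gamma$-equivariant local diffeomorphism from the universal cover of $\Theta_t$ to $W/W'$. The pullback of a Euclidean metric is complete because $\Theta_t$ is compact, so this map is a diffeomorphism. Hence $\Gamma\cap W'=0$, and $\Theta_t$ maps bijectively to $W/(W'+\Gamma)$.
\end{proof}

The action map $L\times\hat\Theta\to\hat Q$ is therefore a surjective submersion. The projection to $\Theta$ descends along it to a submersion $\vartheta:\hat Q\to\Theta$, whose fibres in each slice are the $L$-orbits.

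\subsection{Reduction to symplectic vector spaces}

\begin{proposition}\label{prop:open}
\begin{enumerate}
\item The Poisson family $\hat Q$ is complete.
\item If $\partial Q\neq\emptyset$, then $\lambda_{Q_t}|_\fl\neq0$ for all $t\in J$.
\item If $x\in\fl$ satisfies $\lambda_{Q_t}(x)\neq0$ for all $t\in J$, then the flow of $X_x$ on $\hat Q$ is free and proper, and $\hat Q$ is carried by a representative $\eta$ with $\eta(x)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. The symplectic leaves cut out a linear foliation of dimension $k$ on $\Theta_{t_0}\cong\Theta$. They cut out the same foliation on each $\Theta_t\cong\Theta$, since $\xi$ is Poisson. Choose a basis $a_1,\dots,a_k,b_1,b_2,\dots$ of translation invariant 1-forms on $\Theta$ such that the $b_i$ define this foliation. The form $\vartheta^*b_i$ is locally the differential of a Casimir function, so $(\vartheta^*b_i)(\xi)$ is a Casimir function. It vanishes on $\hat\Theta$, hence everywhere. Thus $\vartheta^*b_i$ annihilates every representative.

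The forms $\alpha_i=\vartheta^*a_i$ are $L$-invariant, vanish on the $L$-orbits and are independent along the leaves. So at each point their vector fields $V_i$ form a basis of $\Lambda$, and this basis is constant along $L$-orbits. In particular $\Lambda$ is tangent to the leaves. By Lemmas \ref{lem:line} and \ref{lem:semicont} we get $\mu+\Lambda\subset L\mu$ for $\mu\in Q_t$. Hence $\alpha_i(V_j)=0$, and the $V_i$ generate a free and proper action whose orbits are the cosets of $\Lambda$.

Lemma \ref{lem:reduction} makes $P=\hat Q/\Lambda$ a Poisson family on which $\vartheta$ has invariant level sets. Restriction to $\fl$ is an injective Poisson immersion $P\to\fl^*\times J$. It identifies each slice $L\mu/\Lambda$ of a level set with a coadjoint orbit of $L$. This orbit is contractible by Lemma \ref{lem:transversal}, so it is a standard symplectic vector space by Lemma \ref{lem:homogeneous}. Propositions \ref{prop:vector} and \ref{prop:levels} show that $P$ is complete, and hence so is $\hat Q$.

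2. Otherwise $y_{Q_t}$ would be $L$-invariant. It would then be bounded by Lemma \ref{lem:transversal}, which contradicts \eqref{eq:wall}.

3. For $g\in L$ and $\sigma\in\Theta_t$ put $y(g\sigma)=y_{Q_t}(g\sigma)-y_{Q_t}(\sigma)$. By Lemma \ref{lem:line} this defines a function on $P$. It need not be continuous in $t$. However, $y(g\sigma)$ is the value at $g$ of one of finitely many continuous homomorphisms $L\to\R$, and $L\times\hat\Theta\to P$ is a surjective submersion. So $y$ is bounded on compact sets. Along the flow of $X_x$ it changes at the rate $\lambda_{Q_t}(x)$, which is bounded away from zero. This flow is therefore free and proper on $P$, and also on $\hat Q$.

We can now apply Lemma \ref{lem:reduction} to $\alpha_1,\dots,\alpha_k,dx$. On the quotient, $(\vartheta,x)$ has invariant level sets. Their slices are the reductions of the orbits $O=L\mu/\Lambda$ at the levels of $x$. On $O$ the functions $x$ and $y$ have complete flows and a non-zero constant bracket. By the splitting \eqref{eq:split}, each of these reductions is simply connected and is isomorphic to the reduction of $O$ at a level of $y$. The latter is homogeneous under the kernel of $\lambda_{Q_t}$ in $L$. We conclude as in 1.
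\end{proof}

\section{Completeness along the closure}

The representatives of Proposition \ref{prop:open} need not extend to the boundary. In this section we combine them with a representative which carries the boundary.

Let $V$ be a Euclidean vector space with a Poisson structure, and let $V\times J$ be a Poisson family. Let $Y'\subset Y$ be closed invariant sets such that $U=Y\setminus Y'$ is a submanifold. For $g\in C_c^\infty(U)$ we extend $\varphi_g$ to $Y$ by the identity. We do not distinguish a subset of $V$ from its product with $J$.

\begin{proposition}\label{prop:boundary}
Suppose that $Y'$ is complete. Suppose also that there are a linear function $\ell$ on $V$ and a closed convex cone $\mathcal C$, with $\ell>0$ on $\mathcal C\setminus\{0\}$, such that the following hold.
\begin{enumerate}
\item[i)] The flow of $X_\ell$ on $U$ is free and proper, and the Poisson family $U$ is carried by a representative $\eta''$ with $\eta''(\ell)=0$.
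\item[ii)] The function $|\cdot|^2$ is convex along the integral curves of $X_\ell$.
\item[iii)] Let $W\subset V$ be open, with $W+\mathcal C\subset W$, and let $W$ contain a half-space $\{\ell>R\}$. Let $A'\subset A\subset Y_t$ be compact sets with $A'\cup(A\cap Y')\subset W$. Then there is $g\in C_c^\infty(U)$ with $\varphi_g(A)\subset W$ and $\varphi_{sg}(A')\subset W$ for $0\leq s\leq1$.
\end{enumerate}
Then $Y$ is complete.
\end{proposition}

\begin{proof}
Let $\eta'$ be a representative on $V\times J$ which carries $Y'$. On $U$ we have $\eta'=\eta''+X_h$ with $h\in C^\infty(U)$, so that $X_\ell(h)=-\eta'(\ell)$.

Let $K\subset Y$ be compact and let $F_0$ be the $\eta'$-track of $K\cap Y'$. Choose an open ball $\mathbb B_0\supset F_0$ and put
\[
R=3+\sup\nolimits_{\mathbb B_0}\ell,\qquad W=(\mathbb B_0+\mathcal C)\cup\{\ell>R\}.
\]
The set $W\cap\{\ell\leq R\}$ is bounded, so its closure lies in an open ball $\mathbb B_1$ centred at $0$. Put $c=1+\sup_{\mathbb B_1\times J}|\eta'(\ell)|$. Choose $0<\delta<1/c$ such that integral curves of $\eta'$ through this closure stay in $\mathbb B_1$ for time $\delta$.

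\smallskip
\noindent\emph{Claim.} Over an interval of length at most $\delta$, every compact set $K_1\subset Y$ with $K_1\cap Y'\subset F_0$ is carried by a representative which equals $\eta'$ on $F_0$.
\smallskip

The track of such a $K_1$ again meets $Y'$ only in $F_0$, and $\delta$ does not depend on $K_1$. So finitely many applications of the Claim, together with (F2), carry $K$ forward, and likewise backward. By Proposition \ref{prop:criterion} it remains to prove the Claim.

\smallskip
\noindent\emph{Step 1: we may assume that $K_1\subset W$.} By iii) and compactness, we can cut the interval at points $t_i$ and find $g_i\in C^\infty_c(U)$ such that $\varphi_{g_i}$ maps the part of $K_1$ over $[t_{i-1},t_i]$ into $W$. At a cutting point $t_i$ put $\psi_u=\varphi_{(1-u)g_i+ug_{i+1}}$. Apply iii) to
\[
A=\bigcup_{0\leq u\leq1}\psi_u\big((K_1)_{t_i}\big),\qquad A'=\psi_0\big((K_1)_{t_i}\big)\cup\psi_1\big((K_1)_{t_i}\big)
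\]
to obtain $g_i'$. The three paths $\varphi_{sg_i'}\psi_0$, $\varphi_{g_i'}\psi_u$ and $\varphi_{(1-s)g_i'}\psi_1$ join $\varphi_{g_i}$ to $\varphi_{g_{i+1}}$. All their members map $(K_1)_t$ into $W$ for $t$ near $t_i$. We run through these paths as $t$ crosses a small neighbourhood of $t_i$. Since $t$ is a Casimir function, the result is a map $\varphi_{g'}\varphi_g$, with $g,g'\in C^\infty_c(U)$, which takes $K_1$ into $W$. Extend $g$ and $g'$ to $V\times J$ with compact support disjoint from $Y'$. By (F3) we may replace $K_1$ by its image.

\smallskip
\noindent\emph{Step 2: a cut-off of $h$.} The set $K_1\cap\{\ell\leq R\}$ is carried by $\eta'$, with compact track $F\subset\mathbb B_1$. We have $F\cap Y'\subset F_0$, where $\ell\leq R-3$. So $F_1=F\cap\{\ell\geq R-2\}$ is a compact subset of $U$. We construct $h_1\in C_c^\infty(U)$ such that
\begin{equation}\label{eq:lipschitz}
h_1=h\ \text{ near }F_1,\qquad |X_\ell(h_1)|\leq c\ \text{ on }U.
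\end{equation}
By i) we can write $U=\R\times U/\R$ with $X_\ell=\partial_s$. Let $F_2\subset\mathbb B_1$ be a compact neighbourhood of $F_1$ in $U$, and let $F_3$ be its convex hull along the lines $\R\times\{u\}$. Then $F_3$ is compact, and $F_3\subset\mathbb B_1$ by ii). Choose $\beta\in C_c^\infty(U\cap\mathbb B_1)$ with values in $[0,1]$ and equal to $1$ on $F_3$. On the lines meeting the interior of $F_2$, let $h_2$ be the primitive of $\beta\,\partial_sh$ which equals $h$ on $F_3$. It is smooth and bounded, and $|\partial_sh_2|\leq c-1$. Put $h_1=\rho(u)\kappa(\epsilon s)h_2$. Here $\rho$ is a cut-off supported on these lines and equal to $1$ near the projection of $F_1$, and $\kappa\in C_c^\infty(\R)$ equals $1$ near $0$. Both take values in $[0,1]$. For small $\epsilon$ we get \eqref{eq:lipschitz}.

\smallskip
\noindent\emph{Step 3: the representative.} By (F1), $\eta''+X_{h_1}$ carries $U$. By \eqref{eq:lipschitz} it changes $\ell$ at a rate of at most $c$. So its track $F'$ of $K_1\cap\{\ell\geq R\}$ is a compact subset of $U\cap\{\ell>R-1\}$. Choose $\chi\in C_c^\infty(U\cap\{\ell>R-2\})$ equal to $1$ near $F'$. Extend $\chi(h_1-h)$ to a function $h_3$ on $V\times J$ with support disjoint from $Y'$. The representative $\eta'+X_{h_3}$ equals $\eta''+X_{h_1}$ on $F'$. It equals $\eta'$ on $F\cup F_0$, because $h_3$ vanishes on a neighbourhood of this set in $Y$. Hence it carries $K_1$.
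\end{proof}

\section{Picard groups}

\subsection{The main theorems}

A solvable Lie algebra is \textbf{splittable} if $\g=\mathfrak a\ltimes\mathfrak n$, where $\mathfrak n$ is a nilpotent ideal and $\mathfrak a$ is an abelian subalgebra whose elements are ad-semisimple. It is of \textbf{type R} if all eigenvalues of all $\mathrm{ad}_x$ are purely imaginary, and \textbf{completely solvable} if they are all real.

\begin{theorem}\label{thm:main}
Let $\g$ be a solvable Lie algebra which satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $\g$ is of type R;
\item[(b)] $\g$ is splittable;
\item[(c)] $\g$ is completely solvable and its Cartan subalgebras are at most 2-step nilpotent.
\end{enumerate}
Then every self Morita bimodule of $\g^*$ has a Lagrangian bisection. That is, $\Pic(\g^*)=\Out(\g^*)$.
\end{theorem}

\begin{proof}
We check the hypothesis of Theorem \ref{thm:closures}. Completeness is local in $t$, so we may work over an interval $J$ as in Section 5. If $\partial Q=\emptyset$, the hypothesis follows from part 1 of Proposition \ref{prop:open}. In case (a) this always applies. Indeed, the eigenvalues of $X_x$ on polynomials are then imaginary, so $\lambda_Q=0$ and $y_Q$ is constant, and \eqref{eq:wall} gives $\partial Q=\emptyset$.

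Suppose that $\partial Q\neq\emptyset$. By part 2 of Proposition \ref{prop:open}, the finitely many forms $\lambda_{Q_t}$ are non-zero on $\fl$. We choose $x\in\fl$ on which none of them vanishes, and a Euclidean norm on $\g^*$ whose square is convex along the flow of $X_x$.

In case (b) the forms $\lambda_{Q_t}$ vanish on $\mathfrak n$, and $\mathfrak n\subset\fl$. So we can take $x\in\mathfrak a\cap\fl$. For a norm adapted to the eigenspaces of $X_x$, the squared norm along the flow is a sum of real exponentials with non-negative coefficients.

In case (c) the torus $T$ is trivial, so $\fl=\g$ and we can take $x$ regular. Regard $X=X_x$ as a linear map. The second derivative of $|\mu|^2$ along its flow is $2|X\mu|^2+2\langle\mu,X^2\mu\rangle$. The generalized kernel of $\mathrm{ad}_x$ is a Cartan subalgebra containing $x$, so $X^2=0$ on the generalized kernel of $X$. Make the generalized eigenspaces orthogonal. On those with non-zero eigenvalue, choose the norm so that the nilpotent part of $X$ is small. The second derivative is then non-negative.

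We apply Proposition \ref{prop:boundary} with $U=\hat Q$, $Y'=\widehat{\partial Q}$ and $\ell=x$. Let $\mathcal C$ be the cone generated by the vectors $v_t=\lambda_{Q_t}/\lambda_{Q_t}(x)$. Condition i) is part 3 of Proposition \ref{prop:open}, and we have just arranged ii).

For iii) write $y=y_{Q_t}$. By \eqref{eq:wall}, the function $-\chi(y)/\lambda_{Q_t}(x)$ has Hamiltonian vector field $\chi'(y)v_t$, and its flow preserves $y$. The set $A\setminus W$ is compact in $Q_t$. Choose $\chi$ non-decreasing, zero near $-\infty$, and with $\chi'$ large on $y(A\setminus W)$. The flow then preserves $W$ and moves $A\setminus W$ into $\{\ell>R\}$ in time one. By \eqref{eq:wall}, the points of $A$ which move sweep out a relatively compact subset of $Q_t$. So we may cut the function off and extend it to $g\in C_c^\infty(\hat Q)$.
\end{proof}

\begin{theorem}\label{thm:stable}
Let $\g$ be any solvable Lie algebra and $S$ a self Morita bimodule of $\g^*$. Then the bimodule $S\times\R^2\times\overline{\R^2}$ of $\g^*\times\R^2$ has a Lagrangian bisection.
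\end{theorem}

\begin{proof}
By Remark \ref{rem:stable} it suffices to verify the conditions of Proposition \ref{prop:boundary} for $U=\hat Q\times\R^2$ and $Y'=\widehat{\partial Q}\times\R^2$. Let $(\ell,u)$ be linear coordinates on $\R^2$ with $X_u=\partial_\ell$, and let $\mathcal C$ be the ray spanned by $\partial_\ell$. The flow of $X_\ell$ is a translation, so ii) holds. For i), take $\eta''$ from part 1 of Proposition \ref{prop:open}.

For iii), enlarge $A'$ so that it is a neighbourhood of $A\cap Y'$ in $A$, still contained in $W$. Then $y=y_{Q_t}$ has a lower bound $y_0$ on $A\setminus A'$. The Hamiltonian vector field of $\chi(y)u$ is
\[
\chi(y)\,\partial_\ell-u\,\chi'(y)\,\lambda_{Q_t},
\]
and its flow preserves $y$ and $u$. Take $\chi\geq0$ equal to a large constant on $[y_0,\infty)$ and to zero near $-\infty$, with $|\chi'|$ small. In time one the flow moves $A\setminus A'$ into $\{\ell>R\}$. It keeps $A'$ in $W$, because $A'$ is compact, $W$ is open and the second term is small. Cut off as in the proof of Theorem \ref{thm:main}.
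\end{proof}

\subsection{Examples}

\begin{example}(The Mautner algebra)
Let $\R$ act on $\C^2$ by the derivation $\mathrm{diag}(i,i\alpha)$ with $\alpha$ irrational. The generic coadjoint orbits of $\R\ltimes\C^2$ are dense in 3-dimensional quasi-orbits, and in particular are not locally closed. This Lie algebra satisfies both (a) and (b).
\end{example}

\begin{example}(Arbitrary weights)
Any commuting family of semisimple derivations of a nilpotent Lie algebra gives an example of (b). No rationality or Diophantine condition is imposed on the weights.
\end{example}

\begin{example}(Invertible derivations)
Let $\g=\R\ltimes\mathfrak n$ be defined by an invertible derivation with real eigenvalues of a nilpotent Lie algebra $\mathfrak n$. Its Cartan subalgebras are one dimensional, so (c) holds whatever the Jordan form of the derivation.
\end{example}

\begin{remark}
Conditions (b) and (c) were used only to obtain condition ii) of Proposition \ref{prop:boundary}. For a general solvable Lie algebra, $X_x$ may have a nilpotent Jordan block of size at least three. Its integral curves can then leave a ball and return after arbitrarily long excursions, and we do not know how to obtain \eqref{eq:lipschitz}.
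\end{remark}

\appendix

\section{Appendix}

\subsection{Homogeneous symplectic manifolds}

Suppose that two functions $x,y$ on a symplectic manifold $O$ have complete flows and $\{x,y\}=1$. The flows commute and give a symplectomorphism
\begin{equation}\label{eq:split}
O\cong\R^2\times O',\qquad O'=\{x=y=0\}.
\end{equation}
The factor $O'$ is isomorphic to the reduction of $O$ at any level of $x$ or of $y$. Global Darboux coordinates on coadjoint orbits of solvable groups were constructed by Pedersen \cite{Pe}. We include a proof of the version that we use.

\begin{lemma}\label{lem:homogeneous}
Let $O$ be a 1-connected symplectic manifold on which a solvable Lie group acts transitively by symplectomorphisms. Then $O$ is symplectomorphic to a standard $\R^{2m}$.
\end{lemma}

\begin{proof}
We may assume that the group is connected and that $\dim O>0$. By induction it suffices to split off planes so that the remaining factor is again homogeneous under a solvable group. The Hamiltonians of the action, including the constants, form a finite dimensional solvable Lie algebra $\mathfrak s$ of functions with complete flows. Lie's theorem gives a non-constant $z\in\mathfrak s\otimes\C$ such that
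\[
\{x,z\}=a(x)z+b(x)\quad\text{for }x\in\mathfrak s,
\]
with $a(x),b(x)\in\C$. If $a$ is real, we take $z$ real. Otherwise $\operatorname{Re}z$ and $\operatorname{Im}z$ lie in $[\mathfrak s,\mathfrak s]+\R$, on which $a$ vanishes, so their bracket is a constant. If this constant is non-zero, we apply \eqref{eq:split} to this pair. The group normalizes the two flows, so it acts transitively on $O'$.

In the remaining cases $\operatorname{Re}z$ and $\operatorname{Im}z$ commute, and $z$ is equivariant for an affine action on $\R$ or on $\C$. Suppose first that $\mathfrak s$ induces no non-zero translation. Then the affine action has a fixed point, which we move to $0$. So $z$ has no zeros, and $\log z$ is defined on $O$. Let $y$ be a non-constant one of its real and imaginary parts. Its flow is complete, and $\{x,y\}$ is constant for every $x\in\mathfrak s$. Hence \eqref{eq:split} applies, and the stabilizer of a level of $y$ acts transitively on $O'$.

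Otherwise $\mathfrak s$ induces all translations. If $z$ is real, we apply \eqref{eq:split} with $y=z$. If not, choose $x_1,x_2\in\mathfrak s$ with $\{x_1,z\}=1$ and $\{x_2,z\}=i$. We split using $(x_1,\operatorname{Re}z)$. The functions $x_2$ and $\operatorname{Im}z$ descend to the reduction at $\operatorname{Re}z=0$, and we split again using them. In both cases the remaining factor is the reduction of $z^{-1}(0)$, which is homogeneous under the stabilizer of $0$.
\end{proof}

\end{document}
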